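\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jodd}{J_{\mathrm{odd}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the class fields generated by all the CM-types of a CM-field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oishi-Tomiyasu's theorem on the class field which complex multiplication of level $b$ generates over a CM-field of degree $2N$. The proof multiplies together generators of half norms, one for each CM-type containing a given embedding. It yields a slightly stronger statement than the original one.

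For $b\geq 3$ we also show that the power of $2$ in the theorem can be replaced by $2$ itself, whatever the degree, and we recover Wei's theorem from a statement at finite level.

Finally, we derive the other two theorems of Oishi-Tomiyasu's paper, a character identity and a decomposition of a Pfister form, from the orthogonality of the characters of $\{\pm1\}^N$.
\end{abstract}

\section*{Introduction}

By the theory of Shimura and Taniyama \cite{ST}, a class field constructed by complex multiplication is governed by the ideals whose half norms are principal with a suitable generator. If the CM-field $K$ has degree $2N>2$, these class fields do not exhaust $K^{ab}$. The reason is that, on the maximal totally real subfield $K_0$, every half norm is just the norm to $\Q$.

The question of what else is lost goes back to Shimura \cite{Sh62}, Kubota \cite{Kubota} and Ovseevich \cite{Ov}. For quartic fields, refined and effective forms of Shimura's results are due to Streng \cite[Theorem I.10.3]{StrengThesis} and Asuncion \cite{Asuncion}. Wei \cite{Wei} showed that nothing else is lost if all CM-types and all torsion points are used; see \cite[\S14]{Milne} for an account. Oishi-Tomiyasu \cite[Theorem 2.1]{OT} proved that the same is true at each level $b$, up to a group killed by an explicit power of $2$.

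Our main purpose is to prove this last result simply (Theorem \ref{thm:main}). The only earlier proof known to us is that of \cite{OT}. It rests on a formula for the sum of the composites of the half norms with their duals, obtained by a computation with $1$-cocycles. The snake lemma then splits the problem into a real part and an imaginary part, and the real part is treated by means of the degrees of the reflex fields. We keep from \cite{OT} the idea of passing to all the reflex fields and back, but apply it to a single number
\[
 \gamma=\prod_{\Phi\ni\id}\mu_\Phi\in K,
\]
where $\mu_\Phi$ generates the half norm of a given ideal for the CM-type $\Phi$. Two ways of pairing off the CM-types determine $\gamma\bar\gamma$ and the ideal $(\gamma/\bar\gamma)$, and this proves the theorem. The cocycles, the composition formula, the exact sequences and the degree count are not needed. As in \cite{OT}, class field theory and the theorem of Shimura and Taniyama serve to translate the statement into one about ideals.

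Section \ref{sec:abelian} also contains a bound independent of $N$ (Theorem \ref{thm:uniform}), from which Wei's theorem follows. In Sections \ref{sec:char} and \ref{sec:pfister} we reprove the two remaining theorems of \cite{OT}.

Section \ref{sec:types} fixes the notation. The proof of the main theorem consists of Proposition \ref{prop:product} and the lines following Theorem \ref{thm:main}.

\section{CM-types and their half norms}\label{sec:types}

\subsection{Notation}

All number fields are taken inside $\CC$. Let $K$ be a CM-field of degree $2N$ with maximal totally real subfield $K_0$, and let $K^c$, $K_0^c$ be their Galois closures. Put $G=\Gal(K^c/\Q)$ and $H=\Gal(K^c/K)$. Complex conjugation, written $\iota$ or $x\mapsto\bar x$, is central in $G$.

A CM-type of $K$ is a choice of one embedding $K\to\CC$ from each of the $N$ conjugate pairs. The group $G$ acts by composition on the set $X$ of all $2^N$ CM-types. Let $\Lambda$ be a set of representatives of the orbits. The stabilizer of $\Phi$ is denoted by $H^*(\Phi)$, and its fixed field is the reflex field $K^*(\Phi)$. This is a CM-field, so its degree is even.

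By an ideal we mean a non-zero fractional ideal, identified with its extension to any larger number field. The norm $N_{L/\Q}(\fa)$ of an ideal of $L$ is regarded as a positive rational number. For a natural number $b$, we write $x\equiv y \pmod b$ if $(x-y)/b$ is integral at all primes dividing $b$. This does not depend on the field in which $x$ and $y$ are viewed. The non-zero numbers $x\equiv1\pmod b$ form a Galois-stable multiplicative group.

\subsection{A product over half of the CM-types}

Let $X_+$ be the set of CM-types which contain the inclusion $\id:K\to\CC$. It has
\[
 m:=2^{N-1}
\]
elements. For $\Phi\in X_+$, let $\Phi'$ be the CM-type obtained by replacing $\id$ with its conjugate and keeping the other embeddings. Both $\Phi\mapsto\Phi'$ and $\Phi\mapsto\iota\Phi$ are bijections from $X_+$ to $X\setminus X_+$.

The half norm of an ideal $\fa$ of $K$ is $N_\Phi(\fa)=\prod_{\varphi\in\Phi}\varphi(\fa)$, and similarly for an element. Directly from the definition, $\sigma N_\Phi(\fa)=N_{\sigma\Phi}(\fa)$ for $\sigma\in G$, and
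\begin{equation}\label{eq:pairs}
 N_\Phi(\fa)/N_{\Phi'}(\fa)=\fa/\bar\fa,\qquad
 N_\Phi(\fa)\,N_{\iota\Phi}(\fa)=(N_{K/\Q}(\fa))
 \qquad(\Phi\in X_+).
\end{equation}

\begin{prop}\label{prop:product}
Let $\fa$ be an ideal of $K$. Suppose that, for every $\Phi\in X$, the ideal $N_\Phi(\fa)$ has a generator $\mu_\Phi\in K^*(\Phi)$ with $\mu_\Phi\equiv1\pmod b$. Then there is $\gamma\in K^\times$ such that
\[
 \gamma\equiv1\pmod b,\qquad
 (\gamma/\bar\gamma)=(\fa/\bar\fa)^m,\qquad
 \gamma\bar\gamma=N_{K/\Q}(\fa)^m .
\]
\end{prop}

\begin{proof}
Keep $\mu_\Phi$ for $\Phi\in\Lambda$, and redefine the other generators by $\mu_{\sigma\Phi}:=\sigma\mu_\Phi$. This is unambiguous because the stabilizer of $\Phi$ fixes $\mu_\Phi$. The hypotheses still hold, and now $\sigma\mu_\Phi=\mu_{\sigma\Phi}$ for all $\sigma\in G$ and $\Phi\in X$. Put
\[
 \gamma=\prod_{\Phi\in X_+}\mu_\Phi,\qquad\text{so that}\qquad
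 \bar\gamma=\prod_{\Phi\in X_+}\mu_{\iota\Phi}=\prod_{\Phi\in X_+}\mu_{\Phi'} .
\]
Then $\gamma\equiv1\pmod b$, and $\gamma\in K$ because $H$ permutes $X_+$. By \eqref{eq:pairs}, $\gamma/\bar\gamma$ generates $(\fa/\bar\fa)^m$ and $\gamma\bar\gamma$ generates $(N_{K/\Q}(\fa))^m$. Finally, $\gamma\bar\gamma=\prod_{\Phi\in X}\mu_\Phi$ is positive and fixed by $G$, so it is the positive rational generator of this ideal.
\end{proof}

The set $X_+$ is the total reflex type of \cite[\S9.2]{AGHM}. In the notation of \cite[Proposition 1.2]{OT}, our $\gamma$ is $\prod_{\Phi\in\Lambda}N_{\Phi^*}(\mu_\Phi)$. Comparing $\Phi$ with $\Phi'$ is a standard device, familiar from the proof that CM-types generate the character group of the Serre group.

\section{The class field generated at level $b$}\label{sec:abelian}

For a number field $L$, let $L_{(b)}$ be the ray class field modulo $b$ and all the real places. Thus $\Q_{(b)}=\Q(\zeta_b)$. We identify $\Gal(K_{(b)}/K)$ with the ray class group by the Artin map, and write this group additively. Ideals representing classes are always prime to the modulus.

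Consider all polarized abelian varieties with complex multiplication whose reflex field lies in $K$. Let $\cM_{K,b}$ be the field generated over $K$ by the moduli of these varieties together with their $b$-torsion points. As in \cite{ST}, the multiplication is by the maximal order. This convention is implicit in \cite{OT}, where it is needed for the inclusion $\cM_{K,b}\subset K_{(b)}$. The groups to be compared are
\[
 \Gamma_b=\Gal(K_{(b)}/\cM_{K,b}),\qquad
 T_b=\Ver\bigl(\Gal(K_{0,(b)}/K_0\Q_{(b)})\bigr),
\]
where $\Ver:\Gal(K_{0,(b)}/K_0)\to\Gal(K_{(b)}/K)$ is the transfer. We first recall their classical descriptions.

In class field theory the transfer corresponds to extension of ideals, and the Artin symbol of an ideal $\fc$ of $K_0$ raises $\zeta_b$ to the power $N_{K_0/\Q}(\fc)$. Hence:
\begin{enumerate}[(A)]
\item $T_b$ consists of the classes of the ideals $\fc$ of $K_0$ with $N_{K_0/\Q}(\fc)\equiv1\pmod b$.
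\end{enumerate}

Next, let $A$ be one of the above varieties, of type $(E,\Psi)$, and let $\Phi\in X$ be induced by the dual type of $\Psi$. The theorem of Shimura and Taniyama says that the moduli of $A$ with its $b$-torsion points generate over $K$ the class field of the group of those ideals $\fa$, prime to $b$, for which
\begin{equation}\label{eq:ST}
 N_\Phi(\fa)=(\mu),\qquad \mu\equiv1\pmod b,\qquad \mu\bar\mu=N_{K/\Q}(\fa)
\end{equation}
has a solution $\mu\in E$. See \cite[Main Theorems 1 and 2]{ST} and \cite[Corollary 5.16]{Sh71}, and compare \cite[\S2]{Streng}. (These sources work over the reflex field of $\Psi$; one passes to $K$ by composing with the relative norm.) We always have $E\supset K^*(\Phi)$. Moreover every $\Phi\in X$ occurs with $E=K^*(\Phi)$, by taking for $\Psi$ the dual type of $\Phi$. Hence:
\begin{enumerate}[(A)]
\setcounter{enumi}{1}
\item $\Gamma_b$ consists of the classes of the ideals $\fa$ of $K$ for which \eqref{eq:ST} has a solution $\mu_\Phi\in K^*(\Phi)$ for every $\Phi\in X$.
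\end{enumerate}

The second paragraph of the following statement is \cite[Theorem 2.1]{OT}.

\begin{thm}\label{thm:main}
For every CM-field $K$ of degree $2N$ and every natural number $b$,
\begin{equation}\label{eq:main}
 2^N\Gamma_b\subset T_b\subset\Gamma_b .
\end{equation}

Consequently, if $2^{N_0}$ is the largest power of $2$ which divides $[K^*(\Phi):\Q]$ for all $\Phi$, then some subgroup $H(b)$ satisfies
\begin{enumerate}[(i)]
\item $2^{N-1}\Gamma_b\subset H(b)\subset\Gamma_b$,
\item $2^{N_0}H(b)\subset T_b\subset H(b)$,
\end{enumerate}
and $\Gamma_b$ and $T_b$ have the same $p$-component for every odd prime $p$.
\end{thm}

\begin{proof}
Let $\fc$ be an ideal of $K_0$ with $c:=N_{K_0/\Q}(\fc)\equiv1\pmod b$. For every $\Phi$ we have $N_\Phi(\fc)=(c)$, and $N_{K/\Q}(\fc)=c^2$. So $\mu=c$ solves \eqref{eq:ST}, and $T_b\subset\Gamma_b$.

Let $\fa$ represent a class in $\Gamma_b$, and take $\gamma$ from Proposition \ref{prop:product}. The ideal $\fc=N_{K/K_0}(\fa)^m=(\fa\bar\fa)^m$ of $K_0$ satisfies
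\[
 \fa^{2m}=(\gamma/\bar\gamma)\,\fc,\qquad
 N_{K_0/\Q}(\fc)=\gamma\bar\gamma\equiv1\pmod b .
\]
Since $\gamma/\bar\gamma\equiv1\pmod b$, the class of $\fa^{2m}$ is that of $\fc$, which lies in $T_b$. As $2m=2^N$, this proves \eqref{eq:main}, and with it the assertion on $p$-components.

Finally, put $H(b)=\{x\in\Gamma_b: 2x\in T_b\}$. Then (i) and (ii) follow from \eqref{eq:main} and $N_0\geq1$.
\end{proof}

\begin{rmk}
In \cite{OT} the Galois group is described as the common kernel of the half norms on ray class groups, that is, by the first two conditions of \eqref{eq:ST} alone. This kernel contains $\Gamma_b$. Proposition \ref{prop:product} does not assume the third condition, so Theorem \ref{thm:main} and its proof hold word for word for this kernel as well.
\end{rmk}

If we do use the third condition of \eqref{eq:ST}, and if $b\geq3$, then two CM-types suffice and the dependence on $N$ disappears. Part (i) below should be compared with the results of \cite{Sh62} and \cite[Theorem I.10.3]{StrengThesis}, in which a group of exponent $2$ appears after class fields of $K_0$ are adjoined.

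\begin{thm}\label{thm:uniform}
Let $b\geq3$.
\begin{enumerate}[(i)]
\item We have $2\Gamma_b\subset T_b$.
\item If every prime of $K_0$ ramified in $K$ divides $b$, then restriction to $K_{(b)}$ maps $\Gamma_{2b}$ into $T_b$.
\end{enumerate}
\end{thm}

We need the usual rigidity of level structures, in the following form.

\begin{lem}\label{lem:rigid}
Let $b\geq3$. A unit $u$ of $K^c$ with $u\bar u=1$ and $u\equiv1\pmod b$ is equal to $1$.
\end{lem}

\begin{proof}
Since $\iota$ is central, all conjugates of $u$ have absolute value $1$. Thus all conjugates of the algebraic integer $(u-1)/b$ have absolute value at most $2/b<1$, and its norm is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(i) Let $\fa$ represent a class in $\Gamma_b$. Fix $\Phi\in X_+$ and put $\alpha=\mu_\Phi/\mu_{\Phi'}$, with generators as in (B). By \eqref{eq:pairs} and \eqref{eq:ST},
\[
 (\alpha)=\fa/\bar\fa,\qquad \alpha\bar\alpha=1,\qquad \alpha\equiv1\pmod b .
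\]
For each $\sigma\in H$, Lemma \ref{lem:rigid} applies to $\sigma(\alpha)/\alpha$. Hence $\alpha\in K$. Now $\fa^2=(\alpha)N_{K/K_0}(\fa)$, and $N_{K/K_0}(\fa)$ has norm $\mu_\Phi\bar\mu_\Phi\equiv1\pmod b$. So the class of $\fa^2$ is in $T_b$.

(ii) Let $\fa$ represent a class in $\Gamma_{2b}$, and construct $\alpha\equiv 1\pmod{2b}$ as above. As in the proof of Hilbert's Theorem 90, put $\beta=(1+\alpha)/2$. Then $\beta\equiv1\pmod b$ and $\beta/\bar\beta=\alpha$. The ideal $\fc=\beta^{-1}\fa$ therefore lies in the class of $\fa$ modulo $b$ and satisfies $\bar\fc=\fc$. Being prime to the ramified primes, it is an ideal of $K_0$.

Put $c=N_{K_0/\Q}(\fc)$ and $\nu=\mu_\Phi/N_\Phi(\beta)$. Then $(\nu)=(c)$, $\nu\bar\nu=c^2$ and $\nu\equiv1\pmod b$. Lemma \ref{lem:rigid} gives $\nu/\bar\nu=1$, so $c=\pm\nu\equiv\pm1\pmod b$. If the sign is $+$, we are done. Otherwise, choose by weak approximation an element $\lambda\equiv1\pmod b$ of $K_0$ which is negative at exactly one real place. The ideal $\lambda\fc$ has norm $-N_{K_0/\Q}(\lambda)\,c\equiv1\pmod b$. It has the same ray class in $K$ as $\fc$, because $K$ has no real place.
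\end{proof}

Let $\cM_K=\bigcup_b\cM_{K,b}$ be the field obtained by using all the torsion points.

\begin{cor}[Wei]
The group $\Gal(K^{ab}/\cM_K)$ is the image of $\Gal(K_0^{ab}/K_0\Q^{ab})$ under the transfer.
\end{cor}

\begin{proof}
The image fixes $\cM_K$, since $T_b\subset\Gamma_b$ for all $b$. Conversely, let $\sigma\in\Gal(K^{ab}/\cM_K)$, and consider the compact sets
\[
 S_b=\{\tau\in\Gal(K_0^{ab}/K_0\Q_{(b)}):\ \Ver(\tau)=\sigma\text{ on }K_{(b)}\}.
\]
They decrease as $b$ becomes more divisible, and they are non-empty by Theorem \ref{thm:uniform}(ii). So they have a common element $\tau$. It fixes $K_0\Q^{ab}$, and $\Ver(\tau)=\sigma$.
\end{proof}

\section{The character identity}\label{sec:char}

We now put coordinates on $X$, so that $G$ acts by signed permutations as in Dodson \cite{Dodson}. Write $K=K_0(\delta)$ with $\delta^2=-d$, where $d\in K_0$ is totally positive. Fix a CM-type $\Phi_0=\{\varphi_1,\dots,\varphi_N\}$, and let $G$ act on $\{1,\dots,N\}$ through its action on the embeddings $\varphi_i|_{K_0}$. Put $\delta_i=\varphi_i(\delta)$. Let $\varepsilon_i(\Phi)$ be $1$ if $\varphi_i\in\Phi$, and $-1$ otherwise. For $I\subset\{1,\dots,N\}$, put $\delta_I=\prod_{i\in I}\delta_i$ and $\varepsilon_I=\prod_{i\in I}\varepsilon_i$.

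The $\varepsilon_i$ identify $X$ with $\{\pm1\}^N$, and the $\varepsilon_I$ are the characters of this group. Thus
\begin{equation}\label{eq:orth}
 \sum_{\Phi\in X}\varepsilon_I(\Phi)\varepsilon_{I'}(\Phi)=
 \begin{cases}2^N&\text{if }I=I',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The member of $\Phi$ which extends $\varphi_i|_{K_0}$ sends $\delta$ to $\varepsilon_i(\Phi)\delta_i$. Applying $\sigma\in G$ and multiplying over $i\in I$, we get
\begin{equation}\label{eq:equiv}
 \varepsilon_I(\Phi)\,\sigma(\delta_I)=\varepsilon_{\sigma I}(\sigma\Phi)\,\delta_{\sigma I}.
\end{equation}

Let $H_0(I)$ be the stabilizer of $I$ in $G$, and let $\chi_I$ be its character $\sigma\mapsto\sigma(\delta_I)/\delta_I\in\{\pm1\}$. By \eqref{eq:equiv} we have $\chi_I(\sigma)=\varepsilon_I(\sigma\Phi_0)$, so this is the character $\tilde\chi_I$ of \cite{OT}. Let $\Jodd$ represent the $G$-orbits of subsets of odd cardinality. Finally, let $\chi_\Phi$ be the character of $H_0^*(\Phi)=H^*(\Phi)\cup\iota H^*(\Phi)$ with kernel $H^*(\Phi)$.

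The next result is \cite[Theorem 3.1]{OT}, where it is used to recover an identity of Shimura \cite{Sh77}. (The inducing subgroup on the right is printed there as $H(I)=\ker\chi_I$. A comparison of degrees shows that $H_0(I)$ is meant.)

\begin{thm}
We have
\[
 \sum_{\Phi\in\Lambda}\Ind_{H_0^*(\Phi)}^G\chi_\Phi
 =\sum_{I\in\Jodd}\Ind_{H_0(I)}^G\chi_I .
\]
\end{thm}

\begin{proof}
Let $W$ be the space of functions $f:X\to\CC$ with $f(\iota\Phi)=-f(\Phi)$, on which $G$ acts by $(\sigma f)(\Phi)=f(\sigma^{-1}\Phi)$. We decompose $W$ in two ways as a direct sum of lines permuted by $G$.

First take the lines spanned by $1_\Phi-1_{\iota\Phi}$, where $1_\Phi$ is the indicator function of $\Phi$. Their orbits are indexed by $\Lambda$. The stabilizer of such a line is $H_0^*(\Phi)$, which acts on it by $\chi_\Phi$. So the character of $W$ is the left-hand side.

Next, by \eqref{eq:orth}, the $\varepsilon_I$ with $|I|$ odd form a basis of $W$. By \eqref{eq:equiv},
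$\sigma\varepsilon_I=(\delta_{\sigma I}/\sigma(\delta_I))\,\varepsilon_{\sigma I}$.
The stabilizer of $\CC\varepsilon_I$ is therefore $H_0(I)$, which acts on it by $\chi_I$. So the character of $W$ is also the right-hand side.
\end{proof}

\section{The Pfister form}\label{sec:pfister}

Put $F=K_0^c$ and $d_i=\varphi_i(d)$. The algebra
\[
 V=F[v_1,\dots,v_N]/(v_1^2+d_1,\dots,v_N^2+d_N)
 \cong F(\sqrt{-d_1})\otimes_F\dots\otimes_F F(\sqrt{-d_N})
\]
has the basis $v_I=\prod_{i\in I}v_i$. It carries the Pfister form $q=\langle1,d_1\rangle\otimes\dots\otimes\langle1,d_N\rangle$, given by $q(\sum_I c_Iv_I)=\sum_Ic_I^2\prod_{i\in I}d_i$.

Let $R=F\otimes_\Q\bigoplus_{\Phi\in\Lambda}K^*(\Phi)$, and let $Q(w)=\Tr_{R/F}(\bar ww)$. This is the scalar extension to $F$ of the orthogonal sum of the forms $\Tr_{K^*(\Phi)/\Q}(\bar aa)$. We regard the sum of the reflex fields as the \'etale algebra attached to the Galois set $X$, as is done in \cite[\S9.2]{AGHM}; in the language of \cite{KT}, $X$ is the Clifford set of $K/K_0$. The following is \cite[Theorem 4.1]{OT}.

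\begin{thm}
The $F$-algebras $R$ and $V$ are isomorphic, and every isomorphism $\phi:R\to V$ of $F$-algebras satisfies $q(\phi(w))=2^{-N}Q(w)$.
\end{thm}

\begin{proof}
Both algebras are \'etale and split by $K^c$. By Galois theory \cite[(18.4)]{KMRT}, such an algebra $B$ is determined up to isomorphism by the set $\Hom_F(B,K^c)$ of algebra homomorphisms, with its action of $C=\Gal(K^c/F)$. For $R$ this set is $\coprod_{\Phi\in\Lambda}G/H^*(\Phi)=X$. For $V$ it consists of the maps $h_\Phi:v_i\mapsto\varepsilon_i(\Phi)\delta_i$, one for each $\Phi\in X$. An element $\sigma\in C$ fixes every index $i$, so \eqref{eq:equiv} gives $\sigma h_\Phi=h_{\sigma\Phi}$. Hence $R\cong V$.

Any isomorphism preserves the function $w\mapsto\sum_h|h(w)|^2$, where $h$ runs over the $F$-algebra homomorphisms to $K^c$. On $R$ this function is $Q$, because $F$ is real and $\overline{h(w)}=h(\bar w)$. On $V$, by \eqref{eq:orth}, its value at $\sum_Ic_Iv_I$ is
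\[
 \sum_{\Phi\in X}\Bigl|\sum_Ic_I\delta_I\,\varepsilon_I(\Phi)\Bigr|^2
 =2^N\sum_Ic_I^2|\delta_I|^2
 =2^Nq\Bigl(\sum_Ic_Iv_I\Bigr).\qedhere
\]
\end{proof}

\end{document}
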